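\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lf}{\mathcal L_5}

\begin{document}

\title{Higher rank commuting differential operators with elliptic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\sc Abstract.}
Mironov's self-adjoint rank two operators with elliptic and trigonometric coefficients are extended to families indexed by four integers, and the genus of these families is found. For operators of any order with rotationally symmetric regular singularities, we give a necessary and sufficient condition, in terms of local monodromy, for the rank to divide the order of the symmetry. For even self-adjoint operators of order four, the condition is the vanishing of one determinant at each pole. This gives a further explicit series and a converse to Mironov's theorem.
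\end{quote}

\section{Introduction}

By the {\it rank} of an ordinary differential operator we mean the greatest common divisor of the orders of all operators commuting with it. An operator with elliptic coefficients and regular singularities has rank one exactly when its eigenfunctions have no local monodromy \cite{GW,CEO,ER}. In rank two, work has centred on particular series of operators
$$
 L_4=(\partial_x^2+V(x))^2+W(x).
$$
Let $(\wp')^2=4\wp^3-g_2\wp-g_3$ and $N=g(g+1)$. A.E. Mironov \cite{M2} proved that $L_4$ commutes with an operator of order $4g+2$ if
\begin{equation}\label{mir}
 V=\left(\tfrac14-2N\right)\wp+\alpha_0,\qquad W=4N\alpha_0\wp-4N(N-2)\wp^2,
\end{equation}
and also if $V=\alpha_1\cos x+\alpha_0$, $W=-N\alpha_1\cos x$. We first include both series in a larger family, and then prove necessary and sufficient conditions.

Let $\omega_0=0,\omega_1,\omega_2,\omega_3$ be the half-periods and $\wp_i=\wp(x-\omega_i)$. Take integers $n_0,\dots,n_3\ge0$, not all zero, and put $N_i=n_i(n_i+1)$, $\Sigma=\sum n_i$,
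\begin{equation}\label{genus}
 g=\begin{cases}
 \max\left(n_0,n_1,n_2,n_3,\ \frac12\Sigma-\min n_i\right),&\Sigma\text{ even},\\[2pt]
 \max\left(n_0,n_1,n_2,n_3,\ \frac12(\Sigma+1)\right),&\Sigma\text{ odd}.
 \end{cases}
\end{equation}
This is the arithmetic genus of the spectral curve of the Darboux--Treibich--Verdier potential $U=\sum N_i\wp_i$.

\begin{theorem}\label{T1}
Put $\kappa_i=\frac14-2N_i$ if $n_i>0$. Let the remaining $\kappa_i$ and $c$ be arbitrary constants, and let $c_i=c+\sum_{j\ne i}\kappa_j\wp(\omega_i-\omega_j)$. The operator $L_4$ with
$$
 V=c+\sum_{i=0}^3\kappa_i\wp_i,\qquad
 W=4\sum_{i=0}^3N_i\left(c_i\wp_i-(N_i-2)\wp_i^2\right)
$$
has rank two and commutes with an operator of order $4g+2$, where $g$ is given by (\ref{genus}).

For all but finitely many $c$, every commuting operator of smaller order is a polynomial in $L_4$. If the spectral curve of $U$ is nonsingular, then so is that of $L_4$ for all but finitely many $c$.
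\end{theorem}

Series (\ref{mir}) is the case $(n_i)=(g,0,0,0)$, $\kappa_1=\kappa_2=\kappa_3=0$. Already for these $n_i$ the theorem adds three free constants. The next formula also covers degenerations.

\begin{corollary}\label{C1}
Let $P\ne0$ and $R$ be polynomials of degree at most four, and let $u(x)$ be a nonconstant solution of $(u')^2=P(u)$. For the indices with $n_i>0$ choose distinct roots $e_i$ of $P$, and suppose that $16R(e_i)=(1-8N_i)P'(e_i)^2$. Then $L_4$ with $V=R(u)/P(u)$ and
$$
 W=\sum_{n_i>0}N_i\left(\frac{8R'(e_i)+(2N_i+1)P'(e_i)P''(e_i)}{8(u-e_i)}
 -\frac{(N_i-2)P'(e_i)^2}{4(u-e_i)^2}\right)
$$
commutes with an operator of order $4g+2$, with $g$ as in (\ref{genus}).
\end{corollary}

Take a single root $e_0=0$. If it is a double root, we obtain \cite[Theorem 1]{M2}. The choice $u=1/x$ gives the polynomial series of \cite{M1}, and $u=1/x^2$ gives \cite[Theorem 2]{O2}. Two double roots lead to the following complete answer for the trigonometric potential.

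\begin{corollary}\label{C2}
Let $V=\mu_0e^x+\mu_1e^{-x}+c$ with $\mu_0\mu_1\ne0$, and let $W$ be a Laurent polynomial in $e^x$. The centralizer of $L_4$ is larger than $\mathbb C[L_4]$ if and only if
$$
 W=n_0(n_0+1)\mu_0e^x+n_1(n_1+1)\mu_1e^{-x}+{\rm const}
$$
with integers $n_0,n_1\ge0$. It then contains an operator of order $4\max(n_0,n_1)+2$.
\end{corollary}

Now consider an operator of any order $n\ge2$,
$$
 L=\partial_x^n+u_2(x)\partial_x^{n-2}+\dots+u_n(x).
$$
We call its coefficients {\it admissible} if they all lie in one of three rings: the elliptic functions with a given lattice, the rational functions of $e^{\lambda x}$ finite at $0$ and $\infty$, or the rational functions of $x$ finite at $\infty$. Poles are counted modulo periods.

Let $p$ be a regular singular point, and let $L$ be invariant under the rotation about $p$ through $2\pi/m$, so that $m\mid n$. Analytic continuation along an arc defines an operator
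$$
 T(z):\ \psi(p+x)\longmapsto\psi(p+e^{2\pi i/m}x)
$$
on the $n$-dimensional space of solutions of $L\psi=z\psi$. We say that $p$ is {\it of type $m$} if, for every $z$, the minimal polynomial of $T(z)$ has degree at most $m$. Type 1 requires no symmetry and means that the local monodromy is scalar.

\begin{theorem}\label{T2}
Let $L$ have admissible coefficients and rank $l$.

{\rm (a)} Suppose that each pole $p$ has a type, and let $m_p$ be its least type. Then $l$ is the least common multiple of the numbers $m_p$.

{\rm (b)} Conversely, if $L$ is invariant under the rotation through $2\pi/l$ about a regular singular point, then this point is of type $l$.
\end{theorem}

\begin{corollary}\label{C3}
Let $L$ have admissible coefficients, and let every pole be a regular singular point and a centre of symmetry of order $m$. The rank of $L$ divides $m$ if and only if every pole is of type $m$.
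\end{corollary}

For $m=1$ this is the rank one criterion recalled above. For $m=2$ it says that the rank is at most two exactly when the half-turn about each pole satisfies a quadratic equation.

For $L_4$ there is an explicit form of this criterion. Suppose that at each pole, moved to $x=0$, we have expansions
\begin{equation}\label{exp}
 V=\sum_{k\ge0}v_kx^{2k-2},\qquad W-z=\sum_{k\ge0}w_kx^{2k-4}.
\end{equation}
Only $w_2$ depends on $z$. Put $q_k=0$ for $k<0$ and
\begin{align*}
 q_0(t)&=t\left((t^2-4)\left(\tfrac14(t^2-1)+v_0\right)-w_0\right),\\
 q_k(t)&=t\left(v_k\left(t^2-(k-2)^2\right)-w_k\right),\qquad k\ge1.
\end{align*}
For integers $0\le a<b$ let
$$
 \Delta_{a,b}(z)=\det\big(q_{j-i}(i+j)\big)_{a\le i<b,\ a<j\le b}.
$$

\begin{theorem}\label{T3}
Let $V,W$ be admissible and of the form (\ref{exp}) at each pole. The centralizer of $L_4$ is larger than $\mathbb C[L_4]$ if and only if at each pole there is an integer $b\ge1$ with
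$$
 q_0(2b)=0,\qquad \Delta_{0,b}(z)\equiv0.
$$
In this case $L_4$ commutes with an operator of order $4g+2$, where $g=\sum\lfloor b/2\rfloor$. The sum is over all poles and all integers $b\ge1$ with $q_0(2b)=0$.
\end{theorem}

In particular, this decides for any given constants whether the ansatz of \cite{M2},
\begin{equation}\label{ans}
 V=\alpha_1\wp+\alpha_0,\qquad W=s_1\wp+s_2\wp^2,
\end{equation}
gives commuting operators.

\begin{theorem}\label{T4}
Let $(g_2,g_3)\ne(0,0)$; the discriminant may vanish.

{\rm (a)} Let $g\ge1$ and $N=g(g+1)$. The operator with coefficients (\ref{ans}), where
$$
 \alpha_1=-\tfrac{15}{4}-2N,\quad s_2=-4N(N-6),\quad s_1=4N\alpha_0,\quad g_2\alpha_0=6Ng_3,
$$
commutes with an operator of order $4g+2$.

{\rm (b)} Fix any $\alpha_1,s_2$. Apart from (\ref{mir}) and the case $W=0$, only finitely many pairs $(\alpha_0,s_1)$ give a centralizer larger than $\mathbb C[L_4]$.
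\end{theorem}

Thus (\ref{mir}) is the only nontrivial series of the form (\ref{ans}) in which $\alpha_0$ is free while $\alpha_1$, $s_2$ and $\wp$ are fixed.

Section 2 contains earlier results and the recursion on which the order four arguments rest. The theorems are proved in Section 3. The Appendix shows that the ordinary local monodromy does not determine the rank, and states what remains open.

\section{Commuting operators and the polynomial $Q$}

The classification of commutative rings of differential operators is due to I.M. Krichever \cite{K}; rank two and genus one were treated by him and S.P. Novikov \cite{KN}. After \cite{M1,M2}, V.N. Davletshina and E.I. Shamaev \cite{DS} proved that the known series with entire coefficients have rank exactly two. Further trigonometric series were given by Davletshina \cite{D}, and rational ones by V.S. Oganesyan \cite{O2}. Some degenerate members of Corollary \ref{C1} other than those named above may occur in \cite{D}. Oganesyan \cite{O1} also studied the poles of $\partial_x^4+W$ and found a series with $W$ proportional to $\wp^2$ and $g_3=0$.

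The rank one criterion for rational and simply periodic coefficients is due to R. Weikard \cite{We}. Relations of degree $m$ for $T$ are the Hecke relations of \cite{EOR}. They appear in \cite{ACL} in the monodromy of operators whose order equals the order of the symmetry group. Deducing commutativity from a bound on the orders of poles is a familiar device; compare \cite{O1}. The main new step in Theorem \ref{T2} is to derive such a bound from the Hecke relation.

We use three known results. Below, $L_+^{j/n}$ is the differential part of $L^{j/n}$. Its coefficients are differential polynomials in the $u_i$, and $\ord[L,L_+^{j/n}]\le n-2$.

\medskip
\noindent{\bf (A)} (Schur, Burchnall--Chaundy, Krichever; see \cite{K,Wi}.) {\it The centralizer $\mathcal C$ of $L$ is a commutative domain. Its elements are linear combinations of the $L_+^{j/n}$ with constant coefficients, and $\Gamma={\rm Spec}\,\mathcal C$ is an irreducible curve. If the rank is $l$, then for all but finitely many $z$ the space $\ker(L-z)$ is the direct sum of the $l$-dimensional joint eigenspaces $S_\xi$ of the $n/l$ points $\xi\in\Gamma$ over $z$.}

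\medskip
\noindent{\bf (B)} (\cite[Corollary 2.4]{ER}.) {\it If $L$ commutes with an operator of order prime to $n$, then its exponents at every pole are integers.}

\medskip
Let $\E$ be the finite-dimensional space of even elliptic functions whose only poles are at the $\omega_i$, of order at most $2n_i$.

\medskip
\noindent{\bf (C)} (Treibich--Verdier \cite{TV}; in this form, Takemura \cite[Proposition 2.1]{T3}, \cite[Sections 4 and 6]{T5}.) {\it The equation
\begin{equation}\label{third}
 \Xi'''-4(U-E)\Xi'-2U'\Xi=0
\end{equation}
has a solution $\Xi\in\E[E]$, monic in $E$ of degree (\ref{genus}), whose coordinates in a basis of $\E$ are coprime polynomials. The spectral polynomial of $U$ is $(E-U)\Xi^2+\frac12\Xi\Xi''-\frac14(\Xi')^2$.}
\medskip

Following \cite{M1,M2}, we attach to $L_4$ the skew-adjoint operators
$$
 K=\partial_x^5+4V\partial_x^3+6V'\partial_x^2+(2V''-4W)\partial_x-2W',\qquad \Lf=K+4z\partial_x,
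$$
and the expression
$$
 \F(Q)=(z-W)Q^2-V(Q')^2+\tfrac14(Q'')^2-\tfrac12Q'Q'''+Q\left(V'Q'+2VQ''+\tfrac12Q^{(4)}\right).
$$
They satisfy $2\F(Q)'=Q\Lf Q$. The equation $\F\big(\sum_{k\ge0}a_kz^{-k}\big)=z$ with $a_0=1$ determines $a_1,a_2,\dots$ successively as differential polynomials in $V,W$. Each monomial contains an even number of derivatives, and
\begin{equation}\label{rec}
 4a_{k+1}'=-Ka_k.
\end{equation}
Let $\A$ be the linear span of all the $a_k$. The following lemma is essentially Mironov's criterion \cite{M1}; see also \cite{O3}. We include a proof because we need it with no assumption on the spectral curve.

\begin{lemma}\label{L1}
The following conditions are equivalent.

{\rm (i)} $L_4$ commutes with an operator of order $4g+2$.

{\rm (ii)} $a_0,\dots,a_{g+1}$ are linearly dependent.

{\rm (iii)} $\dim\A\le g+1$.

{\rm (iv)} $\Lf Q=0$ has a solution that is a monic polynomial of degree $g$ in $z$.

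\noindent Every polynomial solution has coefficients in $\A$ and a constant leading coefficient. Given (iv), the operator $M$ in (i) can be chosen with $M^2=F(L_4)$, where $F(z)=\F(Q)$.
\end{lemma}

\noindent{\it Proof.} For $Q=\sum_{j=0}^gQ_jz^{g-j}$, the equation $\Lf Q=0$ reads
$$
 Q_0'=0,\qquad 4Q_{j+1}'=-KQ_j,\qquad KQ_g=0.
$$
Hence $Q_j=\sum_{i\le j}C_ia_{j-i}$ with constants $C_i$, and the last equation becomes $\sum_{i\le g}C_ia_{g+1-i}'=0$. By (\ref{rec}), once $a_{k+1}$ lies in the span of $a_0,\dots,a_k$, so do all later terms. Thus (ii), (iii) and (iv) are equivalent.

Put $H=\partial_x^2+V$ and
$$
 B(f)=fH-f'\partial_x+\tfrac12f'',\quad J(f)=f\partial_x+\tfrac12f',\quad
 \theta=\tfrac12f^{(4)}+2Vf''+V'f'.
$$
Direct calculation gives $[H,B(f)]=(2f'\partial_x-f'')H+\theta$ and $[H,2f'\partial_x-f'']=4f''H-2\theta$. It follows that
\begin{equation}\label{id}
 [L_4,B(f)]=J(Kf)+4J(f')L_4,\qquad B(f)^2=f^2(L_4-z)+\F(f).
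\end{equation}
Assume (iv). By the first identity, $M=\sum B(Q_j)L_4^{g-j}$ commutes with $L_4$, and it has order $4g+2$. On $\ker(L_4-z)$ it acts as $B(Q)$, so the second identity gives $M^2=F(L_4)$.

Assume (i). The operator $\sum_{j\le k}B(a_j)L_4^{k-j}$ is monic of order $4k+2$, and the commutator of $L_4$ with it is $-4J(a_{k+1}')$. Since $J(f)$ is skew-adjoint, its self-adjoint part $A_k$ has the same two properties. A self-adjoint operator $X$ with $\ord[L_4,X]\le1$ has even order and a constant leading coefficient. Subtracting leading terms, we see that $X$ is a linear combination of the $A_k$ and of powers of $L_4$. Applied to the self-adjoint part of the operator in (i), this gives $\sum_{k\le g}C_ka_{k+1}'=0$ with $C_g\ne0$. Lemma \ref{L1} is proved.

\medskip
If the centralizer is larger than $\mathbb C[L_4]$, it contains an operator whose order is not divisible by four. This operator or its square has order $4g+2$. So the centralizer is larger than $\mathbb C[L_4]$ exactly when $\dim\A<\infty$.

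Finally, at a point where (\ref{exp}) holds, substitution gives
\begin{equation}\label{mon}
 \Lf\,x^{2i+2}=4\sum_{j\ge i}q_{j-i}(i+j)\,x^{2j-3},\qquad i\in\mathbb Z.
\end{equation}
All the polynomials $q_k$ are odd.

\section{Proofs of the theorems}

\subsection{Theorem \ref{T1}}

{\it Step 1: $\A\subset\E$.} At the half-period $\omega_\nu$ we have
$$
 v_0=\kappa_\nu,\quad v_1=c_\nu,\quad w_0=-4N_\nu(N_\nu-2),\quad w_1=4N_\nu c_\nu.
$$
If $n_\nu>0$, then $4q_0=t(t^2-4n_\nu^2)(t^2-4(n_\nu+1)^2)$. If $n_\nu=0$, then $w_0=w_1=0$. In both cases
$$
 q_0(2n_\nu)=q_0(2n_\nu+2)=q_1(2n_\nu+1)=0.
$$
So the three terms of (\ref{mon}) with $-n_\nu-1\le i\le j\le-n_\nu$ vanish. Hence, for $f\in\E$, the function $Kf$ has a pole of order at most $2n_\nu+1$ at $\omega_\nu$. The $a_k$ are even elliptic functions, regular outside the half-periods. By (\ref{rec}) and induction, they lie in $\E$.

\medskip
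{\it Step 2: the genus.} Fix the $\kappa_i$, and let $K^0$ be the value of $K$ at $c=0$. The terms of $V$ and $W$ that contain $c$ are $c$ and $4cU$. Put $c=1/\varepsilon$ and $z=4cE$. Then
$$
 \Lambda(\varepsilon,E):=\tfrac{\varepsilon}{4}\Lf=\partial_x^3-4(U-E)\partial_x-2U'+\tfrac{\varepsilon}{4}K^0.
$$
We regard this as a pencil of linear maps on $\E$, with $E\in\mathbb P^1$. Its value at $E=\infty$ is $\partial_x$, whose kernel consists of the constants. By Step 1 and Lemma \ref{L1}, the kernel of $\Lambda$ is nonzero for $\varepsilon\ne0$ and generic $E$. By continuity it is always nonzero.

At $\varepsilon=0$ the kernel is one-dimensional for every $E$. Indeed, the Wronskian of two independent solutions of (\ref{third}) in $\E$ would be a nonzero odd elliptic solution of (\ref{third}). The exponents at $\omega_i$ are $-2n_i$, $1$, $2n_i+2$, so this solution would have a zero at each $\omega_i$ and no poles. That is impossible.

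Since $\mathbb P^1$ is compact, the kernel is one-dimensional for all $E\in\mathbb P^1$ and all small $\varepsilon$. It therefore defines a continuous family of holomorphic maps $\mathbb P^1\to\mathbb P(\E)$. Their degree does not depend on $\varepsilon$, and by (C) it equals $g$. Writing such a map by coprime polynomials, we obtain a polynomial solution $Q_\varepsilon(x,E)$ of degree $g$, of which all other solutions in $\E[E]$ are multiples. We take it monic. It spans the one-dimensional kernel of a linear system depending polynomially on $\varepsilon$. Hence it is rational in $\varepsilon$ and tends to $\Xi$ as $\varepsilon\to0$.

By Lemma \ref{L1}, $\dim\A=g+1$ for all large $|c|$. The $a_k$ are polynomials in $c$ with values in $\E$. So $a_0,\dots,a_{g+1}$ are dependent for every $c$, while $a_0,\dots,a_g$ are independent for all but finitely many $c$. Moreover, for $Q=(4c)^gQ_\varepsilon$,
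$$
 (4c)^{-2g-1}F(4cE)\longrightarrow(E-U)\Xi^2+\tfrac12\Xi\Xi''-\tfrac14(\Xi')^2
 \qquad(c\to\infty).
$$
If the limit has simple roots, the discriminant of $F$ is a nonzero rational function of $c$.

\medskip
{\it Step 3: the rank.} If $n_i>0$, the exponents of $L_4$ at $\omega_i$ are $\frac32\pm1$ and $\frac32\pm(2n_i+1)$. By (B), no operator of odd order commutes with $L_4$. Together with Step 2 and Lemma \ref{L1}, this proves Theorem \ref{T1}.

\medskip
\noindent{\it Proof of Corollary \ref{C1}.} Suppose first that $P$ has four distinct roots. After a shift of $x$, the function $u$ is even and elliptic, and we may number the half-periods so that $u(\omega_i)=e_i$. Expansion at $\omega_i$ gives
$$
 \wp_i=\frac{P'(e_i)}{4(u-e_i)}+\frac{P''(e_i)}{24},\quad
 \kappa_i=\frac{4R(e_i)}{P'(e_i)^2},\quad
 c_i=\frac{R'(e_i)}{P'(e_i)}-\frac{\kappa_iP''(e_i)}6.
$$
With these values $L_4$ is the operator of Theorem \ref{T1} plus a constant.

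Any other pair $P,R$ is a limit of such pairs with the same chosen roots $e_i$: perturb the remaining factor of $P$ and correct $R$ by interpolation. Each $a_k$ is a polynomial in $u$ of bounded degree divided by a fixed power of $P(u)$, and its coefficients depend continuously on $P,R$. So the dependence of $a_0,\dots,a_{g+1}$ persists in the limit. Corollary \ref{C1} is proved.

\medskip
\noindent{\it Proof of Corollary \ref{C2}.} The case $n_0=n_1=0$ is trivial. For sufficiency in the other cases, take $u=1/(e^x+1)$, $P=u^2(u-1)^2$, $R=PV$, $e_0=0$, $e_1=1$ in Corollary \ref{C1}.

Conversely, let $\dim\A<\infty$, and let $s\ge0$ be the largest degree in $e^x$ occurring in $\A$. By (\ref{rec}), the elements of $K\A$ have degree at most $s$. If $W$ had degree $d\ge2$, then $K$ would raise the degree $s$ to $s+d$. So $W=\mu e^x+\text{lower terms}$. The coefficient of $e^{(s+1)x}$ in $Ke^{sx}$ is $2(2s+1)(s(s+1)\mu_0-\mu)$, and it must vanish. The same argument applies to $e^{-x}$. Corollary \ref{C2} is proved.

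\subsection{Theorem \ref{T2}}

\begin{lemma}\label{L2}
Let $p$ be of type $m$. The orders of the poles at $p$ of the coefficients of $[L,L_+^{j/n}]$, $j=m,2m,3m,\dots$, are bounded.
\end{lemma}

\noindent{\it Proof.} Let $p=0$ and $\zeta=e^{2\pi i/m}$. Give $x^j\partial_x^k$ the weight $k-j$. Let $\D$ be the ring of rotation invariant operators with coefficients meromorphic at $0$; all their monomials have weight divisible by $m$. Let $\D_d\subset\D$ consist of the operators whose monomials have weight at most $d$. Then $\D_d\D_{d'}\subset\D_{d+d'}$ and $L\in\D_n$.

The rotation multiplies $L^{1/n}$ by an $m$th root of unity, so $L_+^{j/n}\in\D$ when $m\mid j$. Let $Z\subset[L,\D]$ be the span of the commutators in the lemma. We shall construct many functionals that vanish on $[L,\D]$ and then count dimensions.

\medskip
{\it The functionals.} Let $\{\psi,\chi\}$ be the bilinear concomitant, defined by $\chi L\psi-\psi L^*\chi=\{\psi,\chi\}'$. It is a perfect pairing between $\ker(L-z)$ and $\ker(L^*-z)$. Let $\psi_i$ and $\chi_i$ be dual bases. For an endomorphism $X$ of $\ker(L-z)$ that commutes with $T=T(z)$, put
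$$
 G(x,y)=\sum_i(X\psi_i)(x)\chi_i(y),\qquad
 \gamma_k(x)=\partial_x^kG(x,y)\big|_{y=x}.
$$
The function $G$ does not depend on the choice of dual bases. The bases $\psi_i(\zeta x)$ and $\zeta\chi_i(\zeta x)$ are also dual, so
\begin{equation}\label{sym}
 G(x,y)=\zeta\,G(\zeta x,\zeta y).
\end{equation}
In particular, all derivatives of $G$ are single-valued on the diagonal. The singularity is regular and its exponents do not depend on $z$. Hence $\gamma_k$ is meromorphic and $\gamma_k=O(x^{-k-d_0})$, where $d_0$ is a positive multiple of $m$ independent of $z$, $X$ and $k$. Define
$$
 \varphi_X(A)=\Res_{x=0}\sum_i\chi_i\,A(X\psi_i),\qquad A\in\D.
$$
This functional vanishes on $\D_{-d_0}$, and $\varphi_X(AL)=z\varphi_X(A)$. Also,
$$
 \varphi_X((L-z)A)=\Res_{x=0}\Big(\sum_i\{AX\psi_i,\chi_i\}\Big)'=0,
$$
because the sum is single-valued. Thus $\varphi_X$ vanishes on $[L,\D]$.

By (\ref{sym}), every Laurent coefficient of $\gamma_k$ that can be nonzero is the value of $\varphi_X$ on a monomial of $\D$. So $\varphi_X=0$ implies $G=0$, and hence $X=0$.

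\medskip
{\it Their number.} Let $r_{\lambda,j}$ be the number of Jordan blocks of $T$ with eigenvalue $\lambda$ and size at least $j$. These numbers have sum $n$, and by hypothesis at most $m$ of them are nonzero. The commutant of $T$ therefore has dimension
$$
 \sum r_{\lambda,j}^2\ge n^2/m.
$$
For each $z$, the map $X\mapsto\varphi_X|_{\D_{d_1}}$ is injective for some positive multiple $d_1$ of $m$. Since $\mathbb C$ is uncountable, one $d_1$ serves for infinitely many values $z_1,z_2,\dots$.

Take $h$ of these values and put $d=d_1+n(h-1)$. Suppose that $\sum_{\nu\le h}\varphi_{X_\nu}$ vanishes on $\D_d$, where $X_\nu$ belongs to $z_\nu$. Evaluating on $A\prod_{\mu\ne\nu}(L-z_\mu)$ with $A\in\D_{d_1}$, we get $X_\nu=0$. So we have at least $hn^2/m$ independent functionals on $\D_d$.

\medskip
{\it The count.} Let $f\partial_x^k\in\D_d$ with $k\ge n-1$. Write $f=Cx^{-1}+nf_1'$, where $f_1$ has no constant term. Then $f_1\partial_x^{k-n+1}\in\D_{d-n}$ and
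$$
 [L,f_1\partial_x^{k-n+1}]=nf_1'\partial_x^k+\text{terms of lower order}.
$$
Hence, modulo $[L,\D]$, the space $\D_d$ is spanned by its operators of order at most $n-2$ and by at most $d/m$ monomials $x^{-1}\partial_x^k$.

Modulo $\D_{-d_0}$, the operators of order at most $n-2$ in $\D_d$ form a space of dimension $(n-1)(d+d_0)/m$. It contains the image $Z_d$ of $Z\cap\D_d$, on which all our functionals vanish. Therefore
$$
 \frac{hn^2}{m}\le\frac{(n-1)(d+d_0)}m-\dim Z_d+\frac dm,
$$
that is,
$$
 \dim Z_d\le\frac{nd_1-n^2+(n-1)d_0}{m}.
$$
The bound does not depend on $h$. So the image of $Z$ in $\D/\D_{-d_0}$ is finite-dimensional. Lemma \ref{L2} is proved.

\medskip
Suppose that $r\mid n$ and that every pole has a type dividing $r$. By Lemma \ref{L2}, the operators $[L,L_+^{j/n}]$ with $j\equiv r\pmod n$ have admissible coefficients with poles of bounded order on a fixed finite set. Their order is at most $n-2$, so they are linearly dependent. This gives an operator of order congruent to $r$ modulo $n$ that commutes with $L$. Hence
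\begin{equation}\label{div}
 l\mid r.
\end{equation}

Now let $p$ be any regular singular point with a symmetry of order $m$. The rotation acts on $\mathcal C$. On the leading coefficient of an operator of order $j$ it acts by the $j$th power of a primitive $m$th root of unity. An automorphism of finite order that fixes all leading terms is the identity. So the action on $\mathcal C$, and on $\Gamma$, has order $f=m/\gcd(m,l)$. The operator $T(z)$ permutes the spaces $S_\xi$ of (A) according to this action.

To prove (b), take $m=l$. Then $f=1$, and $T$ preserves each $S_\xi$. The eigenvalues of $T$ are the numbers $e^{2\pi i\rho/m}$, where $\rho$ runs over the exponents at $p$, so they lie in a fixed finite set. The characteristic polynomial of $T|_{S_\xi}$ is continuous in $\xi$ outside a finite subset of the irreducible curve $\Gamma$. It is therefore constant. This polynomial of degree $l$ annihilates $T(z)$ for almost all $z$, and by continuity for all $z$.

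To prove (a), it suffices by (\ref{div}) to show that $m=m_p$ divides $l$. For generic $z$, all orbits in the fibre of $\Gamma$ over $z$ have length $f$. Let $\eta=e^{2\pi i/f}$. Conjugating $T$ by the operator that acts by $1,\eta,\dots,\eta^{f-1}$ on the successive spaces of each orbit, we see that $T$ is similar to $\eta T$. Since $T$ is invertible, its minimal polynomial is a polynomial in $t^f$. So $T^f$ satisfies an equation of degree at most $m/f$. This is a closed condition, so it holds for all $z$. But $T^f$ is the operator of the rotation of order $m/f$. Thus $p$ is of type $m/f$, and the minimality of $m_p$ gives $f=1$. Theorem \ref{T2} is proved.

\medskip
In Corollary \ref{C3}, sufficiency is (\ref{div}) with $r=m$. If $l\mid m$, then by (b) the operator $T^{m/l}$ satisfies an equation of degree $l$. This gives necessity.

\subsection{Theorem \ref{T3}}

If $0<a<b$ and $q_0(2a)=0$, the matrix defining $\Delta_{0,b}$ is block triangular, and
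\begin{equation}\label{fac}
 \Delta_{0,b}=\Delta_{0,a}\Delta_{a,b}.
\end{equation}

{\it Necessity.} Take $Q$ from Lemma \ref{L1}. It is even about each pole, so there $Q=\sum_{j\le b}y_j(z)x^{2-2j}$ with $y_b\not\equiv0$. The polynomial $y_1$ is monic, so $b\ge1$. By (\ref{mon}), the coefficient of $x^{-2i-3}$ in $\Lf Q$ is
$$
 -4\sum_jq_{j-i}(i+j)y_j.
$$
For $i=b$ we get $q_0(2b)=0$. Since $q_0(0)=0$, the equations with $0\le i<b$ involve only $y_1,\dots,y_b$. They give $\Delta_{0,b}\equiv0$.

\medskip
{\it Sufficiency.} Fix a pole. By (\ref{fac}) we may assume that $b$ is the largest integer with $q_0(2b)=0$. Let $\mathcal Y(z)$ be the space of formal solutions $Y=\sum_{i\ge0}y_ix^{2i+2}$ of $\Lf Y=0$. By (\ref{mon}), the equations are
$$
 \sum_{i\le j}q_{j-i}(i+j)y_i=0,\qquad j\ge1.
$$
Those with $j\le b$ do not contain $y_b$, and they have a nonzero solution because $\Delta_{0,b}=0$. Those with $j>b$ determine $y_j$. So $\dim\mathcal Y(z)\ge2$, and a nonzero element of $\mathcal Y(z)$ vanishes to order at most $2b+2$.

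Take distinct $z_1,\dots,z_h$ and $Y_\nu\in\mathcal Y(z_\nu)$, and put $Y^{[k]}=\sum z_\nu^kY_\nu$. These series vanish at $0$ and satisfy $4(Y^{[k+1]})'=-KY^{[k]}$. So the order of vanishing drops by at most four at each step. Each $Y_\nu$ is a linear combination of $Y^{[0]},\dots,Y^{[h-1]}$. Hence, if $Y^{[0]}$ vanishes to order greater than $2b+2+4(h-1)$, then all the $Y_\nu$ are zero.

The sum of the spaces $\mathcal Y(z_\nu)$ is therefore direct. The orders of vanishing of its elements include at least $2h$ of the $2h+b-1$ numbers $2,4,\dots,4h+2b-2$. Let $\mathcal Y$ be the span of all the $\mathcal Y(z)$. Letting $h\to\infty$, we see that all but at most $b-1$ positive even integers occur as orders of vanishing in $\mathcal Y$.

For $Y\in\mathcal Y(z)$, the skew-adjointness of $K$ gives, as in Lenard's scheme,
$$
 \Res a_{k+1}'Y=\tfrac14\Res a_kKY=-z\Res a_kY'=z\Res a_k'Y.
$$
Since $a_0'=0$, we have $\Res f'Y=0$ for all $f\in\A$ and $Y\in\mathcal Y$. So the order of the pole of $f$, which is even, cannot be an order of vanishing in $\mathcal Y$. Thus the poles of the elements of $\A$ have bounded order, and $\dim\A<\infty$.

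\medskip
{\it The order.} Let $f\in\A$ have a pole of order $2j-2>0$. If $q_0(2j)\ne0$, then a primitive of $Kf$, which lies in $\A$, has a pole of order $2j+2$. This process must stop. So $2\le j\le b$ and $j\equiv b\pmod2$ for some integer $b$ with $q_0(2b)=0$. Each such $b$ allows $\lfloor b/2\rfloor$ values of $j$. An admissible function without poles is constant, so $\dim\A\le1+\sum\lfloor b/2\rfloor$. Theorem \ref{T3} is proved.

\subsection{Theorem \ref{T4}}

(a) Put $\tau=2g+1$. For the given $\alpha_1$ and $s_2$,
\begin{equation}\label{q03}
 4q_0(t)=t\left(t^2-(\tau-3)^2\right)\left(t^2-(\tau+3)^2\right),
\end{equation}
so $q_0(\tau\pm1)=-8(\tau^2-1)(\tau\pm2)$. We have
\begin{align*}
 \Delta_{g-1,g+2}={}&q_1(\tau-2)q_1(\tau)q_1(\tau+2)+q_0(\tau-1)q_0(\tau+1)q_3(\tau)\\
 &-q_0(\tau+1)q_2(\tau+1)q_1(\tau-2)-q_0(\tau-1)q_2(\tau-1)q_1(\tau+2).
\end{align*}
The coefficient of $z$ is $16(\tau^2-1)(\tau^2-4)q_1(\tau)$. It vanishes exactly when $w_1=4Nv_1$, and then
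$$
 \Delta_{g-1,g+2}=64\tau(\tau^2-1)^2(\tau^2-4)(4Nv_3-2v_1v_2-w_3).
$$
For (\ref{ans}),
$$
 v_1=\alpha_0,\quad v_2=\frac{\alpha_1g_2}{20},\quad v_3=\frac{\alpha_1g_3}{28},\quad
 w_1=s_1,\quad w_3=\frac{s_1g_2}{20}+\frac{s_2g_3}{14}.
$$
With $s_1=4N\alpha_0$, the last factor equals $\frac38(g_2\alpha_0-6Ng_3)$. Thus
\begin{equation}\label{three}
 \Delta_{g-1,g+2}\equiv0\quad\Longleftrightarrow\quad s_1=4N\alpha_0,\quad g_2\alpha_0=6Ng_3.
\end{equation}
Now apply (\ref{fac}) and Theorem \ref{T3}, noting that $\lfloor\frac{g-1}2\rfloor+\lfloor\frac{g+2}2\rfloor=g$.

\medskip
(b) By Theorem \ref{T3} and (\ref{fac}), the pairs in question form the union of at most two algebraic sets $\{\Delta_{a,b}\equiv0\}$. Here $2a<2b$ are consecutive nonnegative even roots of $q_0$. Put $h=b-a$. If $h=1$, then $\Delta_{a,b}=q_1(2a+1)$. We obtain (\ref{mir}) when $a>0$, and $W=0$ when $a=0$.

Let $h\ge2$, and suppose that the set is infinite. It is then unbounded. The determinant is homogeneous in $\alpha_0,s_1,z,g_2,g_3$ with weights $1,1,2,2,3$. Rescaling an unbounded sequence and passing to the limit, we get a solution with $g_2=g_3=0$ and $(\alpha_0,s_1)\ne(0,0)$.

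For this solution the matrix is tridiagonal. Divide row $i$ by $2i+1$. The diagonal entries, and the products of opposite off-diagonal entries, become
$$
 \delta(\sigma)=\alpha_0(\sigma^2-1)-s_1,\qquad z\beta(t)=z\,\frac{t\,q_0(t)}{t^2-1}.
$$
Here $\sigma$ is odd, $t$ is even, both lie strictly between $2a$ and $2b$, and $\beta(t)\ne0$. Setting $z=0$ shows that $\delta(\tau)=0$ for some $\tau$. Hence $\alpha_0\ne0$, and after rescaling $\delta(\sigma)=\sigma^2-\tau^2$. Eliminating the rows on either side of this entry turns $\Delta_{a,b}\equiv0$ into $C_++C_-\equiv0$, where
$$
 C_\pm=\cfrac{z\beta(\tau\pm1)}{\delta(\tau\pm2)-\cfrac{z\beta(\tau\pm3)}{\delta(\tau\pm4)-\cdots}}\,.
$$
A finite continued fraction $k_0z/(1-k_1z/(1-\cdots))$ with all $k_j\ne0$ determines its length and its coefficients. Therefore $\tau=a+b$, the number $h$ is odd, and
\begin{equation}\label{cf}
 \frac{\beta(\tau+y)}{(2\tau+y)^2-1}=\frac{\beta(\tau-y)}{(2\tau-y)^2-1},\qquad y=1,3,\dots,h-2.
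\end{equation}

If $a>0$, then $4q_0=t((t-\tau)^2-h^2)((t+\tau)^2-h^2)$. Equation (\ref{cf}) with $y=1$ reduces to $\tau(h^2-9)=0$, so $h=3$.

If $a=0$, then $\tau=h$ and $4q_0=t(t^2-4\tau^2)(t^2-\lambda)$ for some $\lambda$. Equation (\ref{cf}) becomes $\Phi(y)=\Phi(-y)$, where
$$
 \Phi(y)=(y+\tau)(y+3\tau)\left((y+\tau)^2-\lambda\right)\left((y-\tau)^2-1\right)\left((y-2\tau)^2-1\right).
$$
The coefficient of $y^7$ is zero. The polynomial $\Phi$ is not even, since otherwise $\Phi(\tau)=\Phi(3\tau)=0$ would give $\lambda=4\tau^2=16\tau^2$. So its odd part has at most two positive roots, and $h\le5$. For $h=5$, the equations with $y=1$ and $y=3$ give the incompatible values $\lambda=-16/5$ and $\lambda=-4/3$. For $h=3$ we get $\lambda=0$.

In every case $h=3$ and $q_0$ is given by (\ref{q03}). But for the original $(g_2,g_3)\ne(0,0)$, the system (\ref{three}) has at most one solution. This contradiction proves Theorem \ref{T4}.

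\medskip
\noindent{\bf Examples.}

\noindent{\bf 1)} For $(n_i)=(3,2,2,1)$, Theorem \ref{T1} gives a commuting operator of order $14$. Counting poles, as in Theorem \ref{T3}, gives only order $34$.

\noindent{\bf 2)} Take $\wp=\frac13-\cosh^{-2}x$, so that $g_2=\frac43$ and $g_3=-\frac8{27}$. Theorem \ref{T4}(a) gives a second series with rapid decay: for $N=g(g+1)$, the operator
$$
 \left(\partial_x^2+\frac{8N+15}{4\cosh^2x}-2N-\frac54\right)^2+\frac{8N(N-2)}{\cosh^2x}-\frac{4N(N-6)}{\cosh^4x}
$$
commutes with an operator of order $4g+2$.

\section{Appendix. The ordinary local monodromy does not determine the rank}

It is natural to ask for a version of Corollary \ref{C3} without symmetry, stated in terms of the conjugacy classes of the ordinary local monodromies. No such version exists. Let $\nu$ be irrational, and consider
$$
 L^{(1)}=\left(\partial_x^2-\nu(\nu+1)\wp\right)^2,\qquad
 L^{(2)}=\left(\partial_x^2+(1-\nu^2)\wp\right)^2-3(1-\nu^2)\wp^2.
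$$
For both operators and every $z$, the monodromy around $0$ is diagonalizable, with double eigenvalues $e^{\pm2\pi i\nu}$. For $L^{(1)}$ and $z\ne0$, this follows by splitting the equation into two Lam\'e equations. The resulting quadratic relation holds at $z=0$ by continuity. The operator $L^{(2)}$ is even, and no two of its exponents $1\pm\nu$, $2\pm\nu$ differ by an even integer, so there are no logarithms.

The operator $L^{(1)}$ has rank two by (B). For $L^{(2)}$ we have $4q_0=t(t^2-1)(t^2-4\nu^2)$, which has no positive even root. By Theorem \ref{T3} it has rank four.

Two questions remain open here. Theorem \ref{T2} does not cover irregular singularities, or poles that have neither a symmetry nor scalar monodromy. Also, Theorem \ref{T3} decides each operator (\ref{ans}), but we have not solved the equations $\Delta_{a,b}\equiv0$ in closed form for all $a,b$. That problem is a rank two analogue of the large gap conjecture of Etingof and Rains \cite{ER}.

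\begin{thebibliography}{99}

\bibitem{ACL} P.C. Argyres, O. Chalykh, Y. L\"u, {\it Complex crystallographic reflection groups and Seiberg--Witten integrable systems: rank 1 case}, arXiv:2309.12760.

\bibitem{CEO} O. Chalykh, P. Etingof, A. Oblomkov, {\it Generalized Lam\'e operators}, Comm. Math. Phys. {\bf 239} (2003), 115--153.

\bibitem{D} V.N. Davletshina, {\it Commuting differential operators of rank 2 with trigonometric coefficients}, Sibirsk. Mat. Zh. {\bf 56} (2015), 513--519.

\bibitem{DS} V.N. Davletshina, E.I. Shamaev, {\it On commuting differential operators of rank two}, Sibirsk. Mat. Zh. {\bf 55} (2014), no. 4.

\bibitem{EOR} P. Etingof, A. Oblomkov, E. Rains, {\it Generalized double affine Hecke algebras of rank 1 and quantized del Pezzo surfaces}, Adv. Math. {\bf 212} (2007), 749--796.

\bibitem{ER} P. Etingof, E. Rains, {\it On algebraically integrable differential operators on an elliptic curve}, SIGMA {\bf 7} (2011), 062.

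\bibitem{GW} F. Gesztesy, R. Weikard, {\it Picard potentials and Hill's equation on a torus}, Acta Math. {\bf 176} (1996), 73--107.

\bibitem{K} I.M. Krichever, {\it Commutative rings of ordinary linear differential operators}, Funct. Anal. Appl. {\bf 12} (1978), 175--185.

\bibitem{KN} I.M. Krichever, S.P. Novikov, {\it Holomorphic bundles over algebraic curves and nonlinear equations}, Russian Math. Surveys {\bf 35} (1980), no. 6, 53--79.

\bibitem{M1} A.E. Mironov, {\it Self-adjoint commuting ordinary differential operators}, Invent. Math. {\bf 197} (2014), 417--431.

\bibitem{M2} A.E. Mironov, {\it Periodic and rapid decay rank two self-adjoint commuting differential operators}, arXiv:1302.5735.

\bibitem{O1} V.S. Oganesyan, {\it Explicit characterization of some commuting differential operators of rank 2}, arXiv:1502.07491.

\bibitem{O2} V.S. Oganesyan, {\it Commuting differential operators of rank 2 with rational coefficients}, arXiv:1608.05146.

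\bibitem{O3} V.S. Oganesyan, {\it Alternative proof of Mironov's results on commuting self-adjoint operators of rank 2}, Sibirsk. Mat. Zh. {\bf 59} (2018), 130--135.

\bibitem{T3} K. Takemura, {\it The Heun equation and the Calogero--Moser--Sutherland system III: the finite-gap property and the monodromy}, arXiv:math/0201208.

\bibitem{T5} K. Takemura, {\it The Heun equation and the Calogero--Moser--Sutherland system V: generalized Darboux transformations}, arXiv:math/0508093.

\bibitem{TV} A. Treibich, J.-L. Verdier, {\it Rev\^etements exceptionnels et sommes de 4 nombres triangulaires}, Duke Math. J. {\bf 68} (1992), 217--236.

\bibitem{We} R. Weikard, {\it On commuting differential operators}, Electron. J. Differential Equations (2000), no. 19, 1--11.

\bibitem{Wi} G. Wilson, {\it Algebraic curves and soliton equations}, in: Geometry Today, Progr. Math. {\bf 60}, Birkh\"auser, 1985, 303--329.

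\end{thebibliography}

\end{document}
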